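# Motion with vanishing friction: the critical dimension is four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin, Hu and Wentzell studied the small mass limit of the Langevin equation with a friction that vanishes in a region. They proved convergence to a diffusion on a glued space in dimension one and in one planar model, and conjectured the same in general. We prove that, for smooth friction, the limit exists in every dimension. In dimensions $d\le4$ it is a Feller diffusion with a zero-flux gluing condition. In fact, a Feller limit then exists for every $C^2$ friction, with an arbitrary compact zero set. In every dimension $d\ge5$ the conjecture is false: there is a $C^\infty$ friction, vanishing exactly on a ball, for which the limit is not strong Markov.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, $b$ a bounded Lipschitz vector field, and $0\le\lambda\in C_b^2(\mathbb R^d)$. We assume that
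$$K=\{x\in\bar\Omega:\lambda(x)=0\}$$
is nonempty and contained in $\Omega$. Put $U=\Omega\setminus K$ and $\lambda_\varepsilon=\lambda+\varepsilon$, where $0<\varepsilon\le1$. The small mass limit of the Langevin equation with friction $\lambda_\varepsilon$ is the diffusion [FHW, (1.8)]
$$dq^\varepsilon_t=\Big(\frac b{\lambda_\varepsilon}-\frac{\nabla\lambda}{2\lambda_\varepsilon^3}\Big)(q_t^\varepsilon)\,dt+\frac{dW_t}{\lambda_\varepsilon(q_t^\varepsilon)},$$
which we stop at $\partial\Omega$. Its generator is
$$L_\varepsilon u=\frac1{2\lambda_\varepsilon}\operatorname{div}\Big(\frac{\nabla u}{\lambda_\varepsilon}\Big)+\frac{b\cdot\nabla u}{\lambda_\varepsilon}.$$
We write $L$ for this operator with $\varepsilon=0$, acting in $U$. The problem is to find the limit of $q^\varepsilon$ as $\varepsilon\downarrow0$.

### Previous results

Freidlin, Hu and Wentzell [FHW, Theorems 2.1 and 3.1] glue $K$ to a point $\mathfrak o$ and prove convergence to a Feller process in two cases. The first is $d=1$ with $K$ an interval. The second is a two-dimensional cylinder, with $b=0$ and $\lambda$ depending only on the axial coordinate.

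In Section 4 of [FHW] they take $\Omega$ a ball, $b=0$, $\lambda$ smooth, and $K=\bar G$ with $G$ a smooth simply connected domain. They conjecture that the glued process converges to a Markov process characterized by the generator $L$ and the gluing condition
$$\int_{\partial G}D_{\tilde u}u\,d\sigma=0,\qquad D_{\tilde u}u(x)=\lim_{\delta\downarrow0}\frac{u(x+\delta n)-u(\mathfrak o)}{\tilde u(x+\delta n)},\tag{1.1}$$
for some function $\tilde u$. Their further conjecture is that one may take
$$\tilde u(x+\delta n)=\int_0^\delta\lambda(x+sn)\,ds.\tag{1.2}$$

The strongest later result I know is due to Ishii, Souganidis and Tran [IST]. They prove, in any dimension, uniform convergence of the solutions of the Dirichlet problem for $L_\varepsilon$. They assume that $G$ is a $C^{2,\alpha}$ domain and that near $\partial G$
$$\lambda=\Lambda(\operatorname{dist}(\cdot,G)),\qquad 0\le r\Lambda'(r)\le C\Lambda(r).$$
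This forces finite order of vanishing, so it excludes $C^\infty$ frictions. They also allow a variable noise matrix, which is not treated here.

For related models in which the diffusivity is made large on given sets, Chen and Peng [CP] prove convergence of finite-dimensional distributions in the symmetric case. Freidlin, Koralov and Wentzell [FKW] prove weak convergence for smooth pockets with a quadratic boundary profile. To my knowledge the conjecture of [FHW] has remained open.

### Results

Let
$$D(v)=\int_U\frac{|\nabla v|^2}{\lambda},\qquad \mathcal F=\{v\in H^1(\Omega):\nabla v=0\text{ a.e. on }K,\ D(v)<\infty\}.$$
Then $\mathcal F_0=\mathcal F\cap H_0^1(\Omega)$ is a Hilbert space with norm $D^{1/2}$. Its elements are determined by their values on $U$.

Let $\mathcal A$ be the algebra $\mathcal F\cap C(\bar\Omega)$. Identify two points of $\bar\Omega$ when no function in $\mathcal A$ separates them. The quotient $S$ is compact and metrizable. We write $\pi:\bar\Omega\to S$ for the projection and regard functions on $S$ as functions on $\bar\Omega$.

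Let $\mathcal B$ be the algebra of bounded Borel functions on $\bar\Omega$ with smooth restriction to $\partial\Omega$. Put
$$\mathcal E_\alpha(u,v)=\int_U\Big(\frac{\nabla u\cdot\nabla v}{2\lambda}-v\,b\cdot\nabla u+\alpha\lambda uv\Big).$$
For $f\in\mathcal B$ and $\alpha>\|b\|_\infty^2$, the following problem has a unique solution (Lemma 2.3):
$$u\in\mathcal F,\qquad u=f/\alpha\text{ on }\partial\Omega,\qquad \mathcal E_\alpha(u,\phi)=\int\lambda f\phi\quad\text{for all }\phi\in\mathcal F_0.\tag{1.3}$$

We use three alternative hypotheses.

- **(H1)** $\lambda^{1/k}$ is Lipschitz on $\Omega$, where $k=\max(2,d-2)$.
- **(H2)** $K=\{\varrho\le0\}$ for some $\varrho\in C^2(\bar\Omega)$ with $\nabla\varrho\ne0$ on $\{\varrho=0\}$, and $\lambda=\Lambda(\varrho)$ near $K$ for some function $\Lambda$.
- **(H3)** $\lambda\le C\operatorname{dist}(\cdot,K)^{2d-2}$ on $\Omega$.

Glaeser's elementary inequality $|\nabla\lambda|^2\le2\|\nabla^2\lambda\|_\infty\lambda$ shows that $\sqrt\lambda$ is Lipschitz. Hence **(H1) always holds when $d\le4$**, and (H3) always holds when $d\le2$. By Taylor's formula, **(H3) holds in every dimension when $\lambda\in C^\infty$ and $K$ is the closure of an open set.**

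Under (H2) or (H3), $S$ is obtained by gluing each connected component of $K$ to a point (Lemma 2.1). So in the setting of the conjecture, $S$ is the space of [FHW].

**Theorem 1.** *Let $d\le4$, or more generally assume (H1) or (H2).*

*(a) There is a Feller process $X$ on $S$, with continuous paths and resolvent given by (1.3), with the following property. Whenever $q_0^\varepsilon=x_\varepsilon\to x\in\bar\Omega$, the process $\pi(q^\varepsilon)$ converges in law in $C([0,\infty),S)$ to $X$ started at $\pi(x)$.*

*(b) For $g\in C(\partial\Omega)$, the solutions of $L_\varepsilon u_\varepsilon=0$, $u_\varepsilon|_{\partial\Omega}=g$, converge uniformly on $\bar\Omega$.*

*(c) Suppose also that (H2) or (H3) holds, and that $K$ has finitely many components $K_1,\dots,K_n$. Let $\mathcal D$ be the set of $u\in C(S)$ such that $u\in W^{2,p}_{\rm loc}(U)$ for all $p<\infty$ and $Lu$ extends to an element of $C(S)$ vanishing on $\partial\Omega$. For $u\in\mathcal D$ the fluxes*
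$$\Phi_i(u)=\lim_{V\downarrow K_i}\int_{\partial V}\frac{\partial_nu}{\lambda}\,d\sigma$$
*exist, where $V$ runs over smooth neighbourhoods shrinking to $K_i$. The generator of $X$ is $L$ on the domain $\{u\in\mathcal D:\Phi_1(u)=\dots=\Phi_n(u)=0\}$.*

**Theorem 2.** *Assume (H3), in any dimension. For every fixed starting point $x\in\bar\Omega$, the process $\pi(q^\varepsilon)$ converges in law in $C([0,\infty),S)$. The limit laws depend only on $\pi(x)$ and form a Markov family with resolvent given by (1.3).*

**Theorem 3.** *For every $d\ge5$ there are balls $G\Subset\Omega$ and a $C^\infty$ friction with $K=\bar G$ such that, with $b=0$, the limit in Theorem 2 fails the strong Markov property at the hitting time of $\mathfrak o$.*

Feller processes are strong Markov. So are the continuous solutions of a well-posed martingale problem for an operator on $C(S)$ [EK, Theorem 4.4.2]. Theorem 3 therefore disproves the conjecture for $d\ge5$, whatever $\tilde u$ is chosen.

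For $d\le4$, Theorem 1 proves the conjecture with the gluing condition written as $\Phi(u)=0$, and it allows a drift and an arbitrary domain $G$. When $G$ is smooth and $\lambda^{-1}\partial_nu$ extends continuously to $\partial G$, l'Hôpital's rule shows that $\Phi(u)=0$ is exactly (1.1)–(1.2). In general (1.1)–(1.2) cannot replace the flux condition.

**Proposition 4.** *There is a $C^\infty$ friction in the plane, vanishing exactly on a closed disc, for which the limit does not solve the martingale problem defined by (1.1)–(1.2).*

I do not address whether some other $\tilde u$ gives a pointwise description when $d\le4$.

The proofs of Theorems 1 and 2 apply unchanged on a flat cylinder. Thus Theorem 1 contains both convergence theorems of [FHW]. For the identity noise matrix it also contains the convergence result of [IST].

The dimension enters as follows. Near its zeros, $\lambda$ grows at most quadratically. For $d\le4$ this lets the energy control a solution on a well-chosen sphere, and the maximum principle then controls it inside. For $d\ge5$ there is room for a cusp of very low friction that is almost insulated from its surroundings.

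## 2. Preliminaries

Constants are independent of $\varepsilon$, and $\|\cdot\|$ is the supremum norm. Write $v_A$ for the Lebesgue average of $v$ over $A$, and
$$D_\varepsilon(v;A)=\int_A\frac{|\nabla v|^2}{\lambda_\varepsilon},\qquad D(v;A)=\int_{A\cap U}\frac{|\nabla v|^2}{\lambda}.$$
We omit $A$ when $A=\Omega$.

Let $B\subset\Omega$ be a ball of radius $s$, and $B'\subset B$ a ball of radius at least $s/3$. The ordinary Poincaré inequality gives
$$\frac1{|B|}\int_B|v-v_B|^2+|v_{B'}-v_B|^2\le Cs^{2-d}\big(\sup_B\lambda_\varepsilon\big)D_\varepsilon(v;B).\tag{2.1}$$
For $v\in\mathcal F$ the same holds with $\lambda$ and $D$ in place of $\lambda_\varepsilon$ and $D_\varepsilon$.

Young's inequality gives
$$\mathcal E_\alpha(v,v)\ge\tfrac14D(v)+(\alpha-\|b\|^2)\int\lambda v^2.\tag{2.2}$$
The analogous bound holds for the form $\mathcal E^\varepsilon_\alpha$, defined with $\lambda_\varepsilon$ and integration over $\Omega$.

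Let $\mathcal C\subset\mathcal A\cap\mathcal B$ be the algebra of $g\in C^\infty(\bar\Omega)$ with $\nabla g=0$ near $K$. For such $g$ we have $L_\varepsilon g\to Lg$ uniformly, where $Lg:=0$ on $K$.

**Lemma 2.1.**

*(i) The map $\pi$ identifies only points in the same component of $K$, and $\mathcal A\cap\mathcal B$ is dense in $C(S)$.*

*(ii) Under (H3), if $v\in\mathcal F$ and $x,y$ lie in the same component of $K$, then $v_{B(x,r)}-v_{B(y,r)}\to0$ as $r\to0$.*

*(iii) Under (H2) or (H3), $\pi$ is constant on each component of $K$, and $\mathcal C$ is dense in $C(S)$.*

*Proof.* (i) Two different components of $K$ are separated by a partition of $K$ into two disjoint compact sets. So $\mathcal C$ separates any two distinct points of $\bar\Omega$ that are not in the same component of $K$. The algebra $\mathcal A\cap\mathcal B$ also contains $\chi f$ for all $f\in\mathcal A$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $K$. It therefore separates the points of $S$, and the Stone–Weierstrass theorem applies.

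(ii) Take a chain $x=x_0,\dots,x_N=y$ in $K$ with $|x_i-x_{i+1}|<r$ and $N$ minimal. Then $|x_i-x_j|\ge r$ whenever $|i-j|\ge2$. Hence $N\le Cr^{-d}$, and the balls $B(x_i,2r)$ have bounded overlap. By (2.1), (H3) and Cauchy–Schwarz,
$$|v_{B(x,r)}-v_{B(y,r)}|\le C\sum_{i<N}\big(r^dD(v;B(x_i,2r))\big)^{1/2}\le C\,D\big(v;\{\operatorname{dist}(\cdot,K)<2r\}\big)^{1/2}\to0.$$

(iii) Under (H3), use (ii). Under (H2), $K$ has finitely many components, each the closure of a $C^2$ domain, and every $v\in\mathcal F$ is a.e. constant on each of them. Density follows from Stone–Weierstrass. ∎

For a ball $B\subset\Omega$, let $e_B(x)$ be the mean exit time of $q^\varepsilon$ from $B$, starting at $x$.

**Lemma 2.2.**

*(i) For $t>0$, $x\in\bar\Omega$ and Borel $A\subset\Omega$, we have $\mathbf P_x(q_t^\varepsilon\in A)\le C(t)\big(\int_A\lambda_\varepsilon\big)^{1/4}$.*

*(ii) As the radius of $B$ tends to $0$, $\|e_B\|+D_\varepsilon(e_B;B)\to0$, uniformly in $\varepsilon$ and in the centre.*

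*(iii) $\sup_{\varepsilon,x}\mathbf P_x(q_t^\varepsilon\in\Omega)\to0$ as $t\to\infty$.*

*Proof.* Let $\mathbf P^0$ refer to the process with $b=0$. When killed at $\partial\Omega$, this process is symmetric with respect to $m_\varepsilon=\lambda_\varepsilon dx$, with Dirichlet form $\frac12D_\varepsilon$ on $H_0^1$. Put $\nu=\max(d,3)$. Since $\lambda_\varepsilon\le C$, Sobolev's inequality gives
$$\|v\|^2_{L^{2\nu/(\nu-2)}(m_\varepsilon)}\le CD_\varepsilon(v).$$
By Varopoulos's theorem [Da, Theorem 2.4.2], such an inequality bounds the $L^2\to L^\infty$ norm of the semigroup by $C't^{-\nu/4}$, where $C'$ depends only on $C$ and $\nu$. Thus
$$\mathbf P_x^0(q_t^\varepsilon\in A)\le C't^{-\nu/4}m_\varepsilon(A)^{1/2}.\tag{2.3}$$
This holds for every $x$, since the left side is continuous in $\Omega$ and zero on $\partial\Omega$.

Adding the drift replaces $dW$ by $dW+b\,dt$. For an event $E$ determined by time $t$, Girsanov's theorem and Cauchy–Schwarz give
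$$\mathbf P_x(E)^2\le e^{\|b\|^2t}\,\mathbf P_x^0(E),\qquad \mathbf P_x^0(E)^2\le e^{\|b\|^2t}\,\mathbf P_x(E).$$
The first inequality proves (i). By the second and (2.3), for some large $t_0$ we have $\mathbf P_x(q_{t_0}^\varepsilon\in\partial\Omega)\ge\frac14e^{-\|b\|^2t_0}$. The Markov property now gives (iii).

Fix $t>0$. By (i), a small enough ball is left by time $t$ with probability at least $\frac12$, from any starting point. Then $\|e_B\|\le2t$. Finally, testing $L_\varepsilon e_B=-1$ with $e_B$ gives
$$\tfrac14D_\varepsilon(e_B;B)\le\int_B\lambda_\varepsilon(e_B+\|b\|^2e_B^2).$$
This proves (ii). ∎

From now on $\alpha>\|b\|^2$. For $f\in\mathcal B$ put
$$R^\varepsilon_\alpha f(x)=\mathbf E_x\int_0^\infty e^{-\alpha t}f(q_t^\varepsilon)\,dt.$$
This function lies in $W^{2,p}(\Omega)$ for all $p<\infty$. It solves $\alpha u-L_\varepsilon u=f$ in $\Omega$, with $u=f/\alpha$ on $\partial\Omega$.

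Write $f_\varepsilon\rightsquigarrow f$ if the functions $f_\varepsilon,f\in\mathcal B$ are uniformly bounded, they agree on $\partial\Omega$, and $f_\varepsilon\to f$ pointwise on $U$. The next lemma is a nonsymmetric version of the monotone convergence theorem for quadratic forms [Si].

**Lemma 2.3.** *Problem (1.3) has a unique solution $u$. If $f_\varepsilon\rightsquigarrow f$, then $u_\varepsilon=R_\alpha^\varepsilon f_\varepsilon$ converges to $u$ in $L^2(\Omega)$ and locally uniformly on $\bar\Omega\setminus K$. Moreover,*
$$\lambda_\varepsilon^{-1/2}\nabla u_\varepsilon\to\mathbf 1_U\lambda^{-1/2}\nabla u\quad\text{in }L^2(\Omega).$$

*Proof.* Choose $g\in\mathcal C$ equal to $f/\alpha$ on $\partial\Omega$, and put $h=f-\alpha g+Lg$. Then (1.3) says that $v=u-g\in\mathcal F_0$ satisfies
$$\mathcal E_\alpha(v,\phi)=\int\lambda h\phi\qquad(\phi\in\mathcal F_0).\tag{2.4}$$
This has a unique solution by (2.2) and the Lax–Milgram theorem.

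Similarly, with $h_\varepsilon=f_\varepsilon-\alpha g+L_\varepsilon g$, the function $v_\varepsilon=u_\varepsilon-g$ satisfies
$$\mathcal E_\alpha^\varepsilon(v_\varepsilon,\phi)=\int\lambda_\varepsilon h_\varepsilon\phi\qquad(\phi\in H_0^1).$$
Here $\lambda_\varepsilon h_\varepsilon\to\lambda h$ in $L^2$. Taking $\phi=v_\varepsilon$ shows that $\xi_\varepsilon=\lambda_\varepsilon^{-1/2}\nabla v_\varepsilon$ is bounded in $L^2$.

Along a subsequence, $\xi_\varepsilon\rightharpoonup\xi$, and $v_\varepsilon\to v$ weakly in $H_0^1$ and strongly in $L^2$. Then $\nabla v=\sqrt\lambda\,\xi$, so $v\in\mathcal F_0$. For $\phi\in\mathcal F_0$ we have $\lambda_\varepsilon^{-1/2}\nabla\phi\to\mathbf 1_U\lambda^{-1/2}\nabla\phi$ strongly in $L^2$. Hence $v$ solves (2.4). Also,
$$\tfrac12\int_\Omega|\xi_\varepsilon|^2=\int_\Omega\big(\lambda_\varepsilon h_\varepsilon v_\varepsilon+v_\varepsilon b\cdot\nabla v_\varepsilon-\alpha\lambda_\varepsilon v_\varepsilon^2\big)\longrightarrow\tfrac12D(v)=\tfrac12\int_U|\xi|^2,$$
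where the limit is evaluated by (2.4) with $\phi=v$. So $\xi=0$ on $K$ and $\xi_\varepsilon\to\xi$ strongly. By uniqueness, the whole family converges.

Away from $K$ the operators are uniformly elliptic, with coefficients bounded in $C^1$ for the principal part and in $L^\infty$ for the drift. Interior and boundary $W^{2,p}$ estimates give the locally uniform convergence. ∎

## 3. Estimates at the zero set

The next lemma is the main estimate. The device of selecting a good sphere and then applying the maximum principle goes back to Lebesgue and Courant.

**Lemma 3.1.** *Let $x_0\in K$, let $r\le1$ be such that $B=B(x_0,3r)\Subset\Omega$, and let $\varepsilon\le\varepsilon_0(r)$. Suppose $w\in C(B)\cap H^1(B)$ satisfies $L_\varepsilon w\ge0$ weakly. Then*
$$w(x)\le w_B+CD_\varepsilon(w;B)^{1/2}$$
*for all $x\in B(x_0,r)$ under (H1), and for $x=x_0$ under (H3). The constant $C$ does not depend on $x_0,r,\varepsilon,w$.*

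*Proof.* Put $\mu=D_\varepsilon(w;\cdot)$ and $m=\mu(B)$. We may assume $m>0$. For $x\in B(x_0,2r)$ let
$$s_j=2^{-j}r,\qquad B_j=B(x,s_j),\qquad a_j=s_j^{2-d}\sup_{B_j}\lambda_\varepsilon.$$

Suppose that $J\ge0$ satisfies $\sup_{B_J}\lambda_\varepsilon\le C\inf_{B_J}\lambda_\varepsilon$. On $B_J$, the inequality
$$\operatorname{div}\Big(\frac{\lambda_\varepsilon(x)}{\lambda_\varepsilon}\nabla w\Big)+2\lambda_\varepsilon(x)\,b\cdot\nabla w\ge0$$
is uniformly elliptic with bounded drift. The local boundedness theorem for subsolutions [GT, Theorem 8.17], applied to $w-w_{B_J}$, gives
$$w(x)-w_{B_J}\le C\Big(\frac1{|B_J|}\int_{B_J}|w-w_{B_J}|^2\Big)^{1/2}.$$
Apply (2.1) to the right side and to each difference $w_{B_{j+1}}-w_{B_j}$. This yields
$$w(x)\le w_{B_0}+C\sum_{j=0}^J\big(a_j\,\mu(B_j)\big)^{1/2}.\tag{3.1}$$

*Case (H1).* The function $\ell=\lambda_\varepsilon^{1/k}$ has a Lipschitz constant $\kappa\ge1$ independent of $\varepsilon$. Let $\varepsilon\le r^k$. Then $\ell(x)\le3\kappa r$, so there is $J\ge0$ with
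$$\frac{\ell(x)}{6\kappa}<s_J\le\frac{\ell(x)}{3\kappa}.$$
On $B_J$ we have $\frac23\ell(x)\le\ell\le\frac43\ell(x)$, so (3.1) applies. For $j\le J$ we have $\ell\le7\kappa s_j$ on $B_j$. Since $k\ge d-2$, it follows that $a_j\le Cs_j^{k+2-d}\le C$. Likewise $r^{2-d}\sup_B\lambda_\varepsilon\le C$, so $|w_{B_0}-w_B|\le C\sqrt m$ by (2.1). Therefore
$$w(x)\le w_B+C\sqrt m+C\sum_{j\ge0}\mu(B(x,s_j))^{1/2}.\tag{3.2}$$

Call $x\in B(x_0,2r)$ *bad* if $\mu(B(x,s))>20ms/r$ for some $s\le r$. By Vitali's covering lemma, there are disjoint balls $B(x_i,t_i)\subset B$ with $\mu(B(x_i,t_i))>20mt_i/r$ such that the balls $B(x_i,5t_i)$ cover the bad points. Disjointness gives $\sum t_i\le r/20$. The set of distances from $x_0$ to bad points thus has outer measure at most $10\sum t_i\le r/2$.

Hence, for some $t\in(r,2r)$, the sphere $\partial B(x_0,t)$ contains no bad point. On this sphere $\mu(B(x,s_j))\le20m2^{-j}$, so (3.2) gives $w\le w_B+C\sqrt m$. The weak maximum principle [GT, Theorem 8.1] extends this bound to $B(x_0,t)$.

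*Case (H3).* We may assume $d\ge5$, since otherwise (H1) holds. Take $x=x_0$ and $\varepsilon\le r^{2d-2}$. Choose $J$ with $s_J\le\varepsilon^{1/(2d-2)}<2s_J$. Then $\varepsilon\le\lambda_\varepsilon\le C\varepsilon$ on $B_J$, and $a_j\le Cs_j^d$ for $j\le J$. So the sum in (3.1) is at most $C\sqrt m$. Again $|w_{B_0}-w_B|\le C\sqrt m$ by (2.1). ∎

**Proposition 3.2.** *Let $u_\varepsilon$ and $u$ be as in Lemma 2.3. Under (H1) or (H2), $u_\varepsilon$ converges uniformly on $\bar\Omega$. Under (H3), it converges uniformly on $K$, and its limit at $x_0\in K$ is $\lim_{r\to0}u_{B(x_0,r)}$.*

*Proof.* There is a constant $N$ with $|L_\varepsilon u_\varepsilon|\le N$.

Assume (H1) or (H3). Apply Lemma 3.1 to the subsolutions $\pm u_\varepsilon-Ne_B$. By Lemmas 2.2(ii) and 2.3,
$$\limsup_{\varepsilon\to0}\ \sup_{x_0,x}\big|u_\varepsilon(x)-u_{B(x_0,3r)}\big|\le C\sup_{x_0\in K}D(u;B(x_0,3r))^{1/2}+o(1)\qquad(r\to0).$$
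The supremum on the left is over the pairs $x_0,x$ allowed in Lemma 3.1. The right side tends to $0$ by absolute continuity of the integral.

This proves the assertion under (H3). Under (H1), combine it with the uniform convergence on $\{\operatorname{dist}(\cdot,K)\ge r\}$ to see that $u_\varepsilon$ is uniformly Cauchy on $\bar\Omega$.

Assume (H2). We use a barrier of the kind constructed in [IST]. Fix a small $\delta>0$, and on the collar $\{|\varrho|\le\delta\}$ put
$$\phi_\varepsilon=\int_{-\delta}^{\varrho}(\Lambda(s)+\varepsilon)e^{-Ms}\,ds.$$
Then
$$2\lambda_\varepsilon L_\varepsilon\phi_\varepsilon=e^{-M\varrho}\big(\Delta\varrho-M|\nabla\varrho|^2+2\lambda_\varepsilon b\cdot\nabla\varrho\big).$$
For large $M$ this gives $L_\varepsilon\phi_\varepsilon\le-c<0$. Also $\phi_\varepsilon\ge c'>0$ on $\{\varrho=\delta\}$.

On each component $K_i$, the function $u$ is a.e. equal to a constant $c_i$. In the interior of $K_i$ we have $\Delta u_\varepsilon+2\varepsilon b\cdot\nabla u_\varepsilon=O(\varepsilon^2)$, so $u_\varepsilon\to c_i$ locally uniformly there. The comparison principle now gives
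$$|u_\varepsilon-c_i|\le o(1)+C\phi_\varepsilon$$
on the part of the collar around $\partial K_i$. Finally, $\phi_\varepsilon$ converges uniformly to a continuous function that vanishes where $\varrho\le0$. With Lemma 2.3, this proves uniform convergence. ∎

Under any of the three hypotheses, let $R_\alpha f$ denote the pointwise limit of $u_\varepsilon$. It is a version of the solution of (1.3), and it depends only on $f$. It is also a function on $S$. Indeed, under (H1) or (H2) it belongs to $\mathcal A$, and under (H3) we use Lemma 2.1(ii). Note that
$$f_\varepsilon\rightsquigarrow f\quad\Longrightarrow\quad R_\alpha^\varepsilon f_\varepsilon\rightsquigarrow R_\alpha f.\tag{3.3}$$

**Lemma 3.3.** *Under (H1) or (H2), the functions $R_\alpha f$ with $f\in\mathcal A\cap\mathcal B$ and $\alpha>\|b\|^2$ span a dense subspace of $C(S)$.*

*Proof.* For $g\in\mathcal C$, Dynkin's formula gives
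$$\|\alpha R_\alpha^\varepsilon g-g\|\le C(g)/\alpha.\tag{3.4}$$
This settles the case (H2), where $\mathcal C$ is dense.

Assume (H1). Let $f\in\mathcal A\cap\mathcal B$ and $u_\alpha=\alpha R_\alpha f$. It suffices to show that $u_\alpha\to f$ pointwise as $\alpha\to\infty$. Indeed, bounded pointwise convergence implies weak convergence in $C(S)$, and a closed subspace is weakly closed.

On $\partial\Omega$ we have $u_\alpha=f$. For $x\in U$, apply (3.4) to bump functions at $x$. It shows that the probability measures $\alpha R_\alpha^\varepsilon(x,\cdot)$ concentrate at $x$, uniformly in $\varepsilon$. Thus $u_\alpha(x)\to f(x)$.

To treat points of $K$, we first prove convergence in energy. By (1.3), $v_\alpha=u_\alpha-f\in\mathcal F_0$ satisfies
$$\mathcal E_\alpha(v_\alpha,v_\alpha)=-\mathcal E_0(f,v_\alpha).$$
By (2.2), $v_\alpha$ is bounded in $\mathcal F_0$ and $\int\lambda v_\alpha^2\to0$. Hence $v_\alpha\rightharpoonup0$ in $\mathcal F_0$. The same identity then gives $D(v_\alpha)\to0$, and so $v_\alpha\to0$ in $L^2(\Omega)$.

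Let $x_0\in K$ and $\eta>0$. Choose $B=B(x_0,3r)$ so small that $|f-f(x_0)|\le\eta$ on $B$ and $D(f;B)\le\eta^2$. The function
$$w=(\alpha R_\alpha^\varepsilon f-f(x_0)-\eta)_+$$
is a weak subsolution in $B$, because $L_\varepsilon R^\varepsilon_\alpha f=\alpha R^\varepsilon_\alpha f-f\ge0$ wherever $w>0$. Apply Lemma 3.1, let $\varepsilon\to0$, and then let $\alpha\to\infty$. We obtain $\limsup u_\alpha(x_0)\le f(x_0)+C\eta$. The same argument for $-f$ finishes the proof. ∎

## 4. Proofs of Theorems 1 and 2

Let $q_0^\varepsilon=x_\varepsilon\to x$. If only (H3) is assumed, we require that either $x\notin K$ or $x_\varepsilon\equiv x$.

**Tightness.** We use the following criterion [EK, Theorems 3.9.1, 3.9.4 and 3.10.2]. A sequence of continuous adapted processes $Y^\varepsilon$ in a compact metric space $S$ is tight provided that, for each $g$ in a dense subset of $C(S)$, $g(Y_t^\varepsilon)$ is the sum of

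- a martingale,
- the time integral of a uniformly bounded process, and
- an error that tends to $0$ uniformly.

Under (H3), take $g\in\mathcal C$ and use Itô's formula. Under (H1) or (H2), take linear combinations of the functions $g=R_\alpha f$ of Lemma 3.3. Then $g_\varepsilon=R_\alpha^\varepsilon f\to g$ uniformly, and
$$g_\varepsilon(q_t^\varepsilon)-\int_0^t(\alpha g_\varepsilon-f)(q_s^\varepsilon)\,ds$$
is a martingale. So $\pi(q^\varepsilon)$ is tight along every sequence $\varepsilon\to0$.

**Identification of the limit.** For $f_i\in\mathcal A\cap\mathcal B$ and $\alpha_i>\|b\|^2$, the Markov property gives
$$\int_{\mathbb R_+^n}e^{-\sum\alpha_it_i}\,\mathbf E_{x_\varepsilon}\prod_{i=1}^nf_i(q^\varepsilon_{t_1+\dots+t_i})\,dt=R^\varepsilon_{\alpha_1}\big(f_1R^\varepsilon_{\alpha_2}(f_2\cdots R^\varepsilon_{\alpha_n}f_n)\big)(x_\varepsilon).$$
By (3.3), Lemma 2.3 and Proposition 3.2, the right side tends to
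$$R_{\alpha_1}\big(f_1R_{\alpha_2}(f_2\cdots R_{\alpha_n}f_n)\big)(x).\tag{4.1}$$
Every limit point has continuous paths. By uniqueness of Laplace transforms and Lemma 2.1(i), its finite-dimensional distributions are determined by (4.1). So the laws converge to a law $\mathbf P_{\pi(x)}$ that depends only on $\pi(x)$. Let $X$ be the coordinate process.

**Markov property.** Apply Lemma 2.2(i) and the portmanteau theorem to shrinking open neighbourhoods of $K$. Since $\lambda=0$ on $K$, we get
$$\mathbf P_{\pi(x)}(X_t\in\pi(K))=0\qquad(t>0).\tag{4.2}$$

Let $F$ and $\Psi$ be bounded continuous functionals on path space, with $F$ depending only on the path up to time $t>0$. Put $H_\varepsilon(y)=\mathbf E_y\Psi(\pi q^\varepsilon)$ and $H(y)=\mathbf E_{\pi(y)}\Psi(X)$. We have shown that $H_\varepsilon(y_\varepsilon)\to H(y)$ whenever $y_\varepsilon\to y\notin K$. Hence $H$ is continuous off $K$, and $H_\varepsilon\to H$ locally uniformly there. By (4.2) we may pass to the limit in
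$$\mathbf E_x\big[F(\pi q^\varepsilon)\,\Psi(\pi q^\varepsilon_{t+\cdot})\big]=\mathbf E_x\big[F(\pi q^\varepsilon)\,H_\varepsilon(q_t^\varepsilon)\big].$$
This gives the Markov property and proves Theorem 2.

**Proof of Theorem 1(a).** Under (H1) or (H2), the operators $\alpha R_\alpha$ extend to positive contractions of $C(S)$ that preserve constants. The $R_\alpha$ inherit the resolvent identity, and their common range is dense by Lemma 3.3. By the Hille–Yosida theorem they form the resolvent of a Feller semigroup. By (4.1), $X$ is the associated Markov process.

**Proof of Theorem 1(b).** Extend $g$ to a continuous function on $\bar\Omega$ that vanishes near $K$. By (a) and compactness, $\mathbf E_xg(q_t^\varepsilon)$ converges uniformly in $x$ for each $t$. Moreover,
$$|u_\varepsilon(x)-\mathbf E_xg(q_t^\varepsilon)|\le2\|g\|\,\mathbf P_x(q_t^\varepsilon\in\Omega).$$
Lemma 2.2(iii) finishes the proof.

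**Proof of Theorem 1(c).** Let $u\in\mathcal D$ and $h=Lu$. Take $\chi_i\in C_c^\infty(\Omega)$ equal to $1$ near $K_i$ and to $0$ near the other components. Put $T_\eta(s)=\operatorname{sgn}(s)(|s|-\eta)_+$.

By continuity of $u$, the function $\chi_i^2T_\eta(u-u(K_i))$ has compact support in $U$. Test the equation $\lambda Lu=\lambda h$ with it, use Young's inequality, and let $\eta\to0$. This gives
$$\int_U\chi_i^2\frac{|\nabla u|^2}\lambda\le C(\|u\|+\|h\|)^2.\tag{4.3}$$
In particular, $\operatorname{div}(\nabla u/\lambda)=2\lambda h-2b\cdot\nabla u$ is integrable on $U$ near $K_i$. By the divergence theorem, $\Phi_i(u)$ exists and
$$\mathcal E_0(u,\phi)+\int_U\lambda h\phi=-\tfrac12\sum_i\phi(K_i)\,\Phi_i(u)\tag{4.4}$$
for every Lipschitz $\phi$ that has compact support in $\Omega$ and is constant near each $K_i$. Taking $\phi=\chi_i^2$ shows that $|\Phi_i(u)|\le C(\|u\|+\|h\|)$.

Let $u=R_\alpha f$ with $f\in C(S)\cap\mathcal B$. Then $u\in\mathcal D$ with $h=\alpha u-f$. The left side of (4.4) vanishes by (1.3), so all fluxes vanish. This extends to every $f\in C(S)$ by uniform approximation, using interior $W^{2,p}$ estimates and the bound on $\Phi_i$. So the generator is a restriction of the stated operator.

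Conversely, let $u\in\mathcal D$ have zero fluxes, and put $w=u-R_\alpha(\alpha u-Lu)$. Then $w\in\mathcal D$ has zero fluxes, $Lw=\alpha w$, and $w=0$ on $\partial\Omega$. The argument for (4.3) now applies near $\partial\Omega$ as well, so $D(w)<\infty$.

Let $E=\{0,w(K_1),\dots,w(K_n)\}$ and
$$\Theta_\eta(s)=\int_0^s\mathbf 1_{\{\operatorname{dist}(t,E)>\eta\}}\,dt.$$
Then $\phi=\Theta_\eta(w)$ is admissible in (4.4), so $\mathcal E_\alpha(w,\Theta_\eta(w))=0$. Letting $\eta\to0$ gives $\mathcal E_\alpha(w,w)=0$. By (2.2), $w=0$ on $U$, and hence on $S$ by continuity. Thus $u$ lies in the domain of the generator. ∎

## 5. Proof of Theorem 3

We construct $\lambda$ so that the functions constant near $K$ are not dense in $\mathcal F_0$. We then show that this rules out the strong Markov property. Such density gaps in weighted Sobolev spaces are known from Zhikov's work [Zh], and the geometry resembles Lebesgue's spine. The difficulty here is to keep $\lambda$ infinitely differentiable.

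Let $d\ge5$. Write $x=(s,z)$, where $s\in\mathbb R$ and $z=(z',z'')\in\mathbb R^2\times\mathbb R^{d-3}$. Let $G$ be the unit ball centred at $(-1,0)$, and let $\Omega=B(0,10)$.

### Step 1. A transverse profile with zero capacity

Let $Q>0$ be smooth on $(0,\infty)$, with
$$Q(r)=r^{\log\log(1/r)}\quad\text{for small }r.$$
As $r\to0$, $Q$ and each of its derivatives are $O(r^N)$ for every $N$. Put
$$P(z)=|z'|^2+Q(|z|),\qquad A(r)=\int_{|z|=r}\frac{d\sigma}{P}.$$

Under the uniform law on a sphere $\{|z|=r\}$, the variable $t=|z'|^2/r^2$ has density proportional to $(1-t)^{(d-5)/2}$. This density is bounded because $d\ge5$. So for small $r$,
$$A(r)\le Cr^{d-2}\int_0^1\frac{dt}{r^2t+Q(r)}=Cr^{d-4}\log\Big(1+\frac{r^2}{Q(r)}\Big)\le Cr\log\frac1r\,\log\log\frac1r.$$
Consequently
$$\int_0^1A(r)\,dr<\infty,\qquad\int_0^1\frac{dr}{A(r)}=\infty.$$

For $0<r<r'$, let $\varphi(z)$ equal $1$ for $|z|\le r$, equal $0$ for $|z|\ge r'$, and equal $\int_{|z|}^{r'}A^{-1}\big/\int_r^{r'}A^{-1}$ in between. Then
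$$\int\frac{\varphi^2+|\nabla\varphi|^2}{P}\,dz\le\int_0^{r'}A+\Big(\int_r^{r'}A^{-1}\Big)^{-1}.$$
The right side can be made arbitrarily small by choosing first $r'$ and then $r$.

Put $c_n=2^{-n^2}$ for $n\ge0$. We obtain radii $0<r_n<2^{-n}$ and Lipschitz functions $0\le\psi_n\le1$ such that $\psi_n=1$ for $|z|\le r_n$, $\psi_n=0$ for $|z|\ge2^{-n}$, and
$$\int\frac{\psi_n^2+|\nabla\psi_n|^2}{P}\,dz\le8^{-n}c_{n+1}.\tag{5.1}$$

### Step 2. The friction

Choose smooth functions $\zeta,\chi$ with values in $[0,1]$ as follows. The function $\zeta$ is supported in $(\frac14,4)$ and equals $1$ on $[\frac12,2]$. The function $\chi$ equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. Put
$$\lambda_*(s,z)=\sum_{n\ge0}c_n\,\zeta(2^ns)\Big[|z'|^2+Q(|z|)\,\chi(|z|/r_n)\Big].$$
Since $Q$ vanishes to infinite order, the brackets are bounded in every $C^m$ norm on bounded sets, uniformly in $n$. Also $\sum c_n2^{nm}<\infty$ for every $m$. So $\lambda_*\in C^\infty(\mathbb R^d)$, and $\lambda_*=0$ for $s\le0$.

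Choose $\rho\in C^1((0,1])$ with $0<\rho(s)\le s$, $|\rho'|\le1$, and $4\rho(s)\le r_n$ whenever $2^ns\le4$. For example, integrate twice from $0$ the nondecreasing function $\frac14\min\{r_n:2^ns\le4\}$. Put
$$M(s)=\rho(s)^{3-d},\qquad Z=\{0<s\le1,\ |z|\le2\rho(s)\}.$$

Choose a smooth $\beta\ge0$ whose zero set is exactly $\bar G$ and which satisfies $\beta\le e^{-4M(s)}$ on $Z$. To obtain it, take a locally finite partition of unity $(\phi_j)$ of $\mathbb R^d\setminus\bar G$ with compact supports, and set $\beta=\sum\delta_j\phi_j$ with sufficiently small $\delta_j>0$. Define
$$\lambda=\lambda_*+\beta,$$
modified outside $\bar\Omega$ so as to be a positive constant at infinity. Then $\lambda\in C^\infty$ and $K=\bar G$, so Theorem 2 applies. On $Z$ all the terms containing $Q$ vanish, so
$$\lambda\le C|z'|^2+e^{-4M(s)}\quad\text{on }Z.\tag{5.2}$$

### Step 3. A finite-energy function equal to 1 on the cusp and 0 on the ball

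Define $\psi(2^{-n},z)=\psi_n(z)$ for $n\ge0$, and $\psi=0$ for $s\le0$ and for $s\ge2$. Interpolate affinely in $s$ between consecutive powers of $2$.

On the slab $2^{-n-1}\le s\le2^{-n}$ we have $\psi=1$ for $|z|\le\min(r_n,r_{n+1})$. On the rest of the slab within $\Omega$ we have $\lambda\ge c_{n+1}P$. By (5.1), this slab contributes at most $C\,2^{-n}4^n8^{-n}$ to $D(\psi)$. The slab $1\le s\le2$ contributes a finite amount, since $\lambda$ is bounded below there. Hence $D(\psi)<\infty$.

The function $\psi$ is bounded and supported in a compact part of the cone $\{|z|\le2s\}$ inside $\Omega$. It is locally Lipschitz away from the origin, and its gradient is in $L^2$. A point is removable for $H^1$ in these dimensions. Therefore
$$\psi\in\mathcal F_0,\qquad\psi=1\text{ on }Z,\qquad\psi=0\text{ on }G.$$

### Step 4. The cusp has finite resistance

We use the standard random path method for constructing flows. Let $\tau,\omega,\xi$ be independent and uniformly distributed on $[1,2]$, the unit circle, and the unit ball of $\mathbb R^{d-3}$, respectively. Put
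$$\gamma(s)=\big(s,\ e^{-\tau M(s)}\omega,\ \rho(s)\xi\big),\qquad0<s\le1.$$
Since $e^{-M}\le1/M\le\rho$, this curve lies in $Z$, and it tends to the origin as $s\to0$. Since $|M'|\le(d-3)M^2$, its speed is bounded by a constant.

For fixed $s$, the $z'$-component has density $(2\pi M|z'|^2)^{-1}$ on its range, and the $z''$-component has density proportional to $M$ on its range. The $z$-component of $\gamma(s)$ therefore has density
$$p(s,z)=\frac{c}{|z'|^2}\,\mathbf 1\{e^{-2M}\le|z'|\le e^{-M},\ |z''|\le\rho\},$$
where $c$ depends only on $d$. By (5.2), $p\lambda\le C$. Since $\int_Zp=1$, we get $\int_Zp^2\lambda\le C$.

Let $v\in\mathcal F_0$ be locally Lipschitz in $U$. By Cauchy–Schwarz,
$$\mathbf E\int_0^1\Big|\frac d{ds}v(\gamma(s))\Big|\,ds\le C\int_Zp\,|\nabla v|\le CD(v)^{1/2}.$$
So $\lim_{s\to0}v(\gamma(s))$ exists almost surely. As $p$ is bounded for $s\ge\frac12$, we also have
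$$\int_{1/2}^1\mathbf E|v(\gamma(s))|\,ds\le C\|v\|_{L^2}\le CD(v)^{1/2}.$$
It follows that the linear functional
$$I(v)=\mathbf E\lim_{s\to0}v(\gamma(s))-v_G$$
satisfies $|I(v)|\le CD(v)^{1/2}$. Extend it to a bounded functional on $\mathcal F_0$. Then
$$I(\psi)=1,\qquad I(v)=0\ \text{ for every Lipschitz }v\in\mathcal F_0\text{ that is constant near }K.\tag{5.3}$$

### Step 5. Failure of the strong Markov property

Let $b=0$, and let $T$ be the hitting time of $\mathfrak o$ by $X$. Suppose that the strong Markov property holds at $T$ for every starting point in $U$.

Fix $f\in C_c^\infty(U)$, and put $u=R_1f\in\mathcal F_0$ and $a=u(\mathfrak o)$. Let $G_n$ be the ball concentric with $G$ of radius $1+1/n$. Let $u_n$ be the Lipschitz function determined by
$$u_n=a\text{ on }\bar G_n,\qquad u_n-Lu_n=f\text{ in }\Omega\setminus\bar G_n,\qquad u_n=0\text{ on }\partial\Omega.$$
It minimizes $\frac12\mathcal E_1(v,v)-\int\lambda fv$ among the $v\in H_0^1$ that equal $a$ on $G_n$. Comparison with $u_1$ shows that $(u_n)$ is bounded in $\mathcal F_0$.

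Choose $g\in\mathcal C$ that agrees with $u_n$ on $\bar\Omega\setminus G_n$. Then $Lg=u_n-f=0$ on $\partial\Omega$, so $\mathbf 1_\Omega L_\varepsilon g\to Lg$ uniformly on $\bar\Omega$. Passing to the limit in Itô's formula shows that $g(X_t)-\int_0^tLg(X_s)\,ds$ is a martingale.

Let $T_n$ be the hitting time of $\pi(\bar G_n)$. Optional stopping gives
$$u_n(x)=\mathbf E_{\pi(x)}\Big[\int_0^{T_n}e^{-t}f(X_t)\,dt+a\,e^{-T_n}\Big].$$
By path continuity, $T_n\uparrow T$. The strong Markov property at $T$ therefore implies that $u_n(x)\to u(x)$ for every $x\in U$. Hence $u_n\rightharpoonup u$ in $\mathcal F_0$, and (5.3) gives $I(R_1f)=0$.

By the Riesz representation theorem, $I=\mathcal E_1(\cdot,v)$ for some $v\in\mathcal F_0$. By (1.3),
$$\int\lambda fv=\mathcal E_1(R_1f,v)=0\qquad\text{for all }f\in C_c^\infty(U).$$
So $v=0$ and $I=0$. This contradicts $I(\psi)=1$. ∎

## 6. Proof of Proposition 4

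Let $G$ be the unit disc, $\Omega=B(0,2)$ and $b=0$. Use the polar angle $\theta$ and $y=|x|-1$ as coordinates. Let $\chi\ge0$ be smooth and $2\pi$-periodic, with zero set $[-1,1]+2\pi\mathbb Z$. Set $\lambda=0$ on $\bar G$, and
$$\lambda=e^{-1/y}+e^{-1/\sqrt y}\,\chi(\theta-\log y)\,\chi(\log y)\qquad(y>0).$$
This function is $C^\infty$.

The integral $\int_0^{2\pi}\chi(\theta-t)\chi(t)\,dt$ is positive for every $\theta$, because the two zero sets have total length $4<2\pi$ in a period. Integrating $\lambda$ over $[e^{-2\pi}y,y]$, we see that the function (1.2) satisfies
$$\tilde u(\theta,y)\ge c\,y\,e^{-C/\sqrt y}.\tag{6.1}$$

Let $u$ minimize $D$ among the functions in $\mathcal F$ that equal $0$ on $G$ and $1$ on $\partial\Omega$. Then $u$ is smooth on $\bar\Omega\setminus K$, and $Lu=0$ and $0<u\le1$ in $U$.

Let $\Gamma$ be the union of the spiral $\theta=\log y$ and the circles $y=e^{-2\pi n}$. Take a point of $\Gamma$ with $y$ small, and consider the disc of radius $y^2$ around it. On this disc the second term of $\lambda$ vanishes, $\lambda$ is comparable to $e^{-1/y}$, and $|\nabla\log\lambda|\le Cy^{-2}$. The scaled interior gradient estimate for $\Delta u=\nabla\log\lambda\cdot\nabla u$ gives
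$$|\nabla u|^2\le Cy^{-4}e^{-1/y}D(u)\quad\text{on }\Gamma.$$

Integrate this along the spiral, whose length element is at most $C\,dy/y$, and then around the circles. We find a constant $a$ with $|u-a|\le Ce^{-1/(3y)}$ on $\Gamma$ for small $y$. The maximum principle between consecutive circles gives $|u-a|\le Ce^{-c/y}$ for all small $y$. The trace of $u$ on $\partial G$ is zero, so $a=0$.

By (6.1), $u/\tilde u\to0$ uniformly as $y\to0$. Thus $u\in C(S)$ satisfies $Lu=0$ and $D_{\tilde u}u\equiv0$, so it lies in the conjectured domain. However, $u(\mathfrak o)=0$, while (4.2) gives $\mathbf E_{\mathfrak o}u(X_t)>0$ for $t>0$. So $u(X_t)$ is not a martingale. ∎
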